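# Sending a bivariate Gaussian over a Gaussian MAC: the exact distortion outside a bounded SNR window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth and Tinguely found the least symmetric distortion for sending a bivariate Gaussian source of correlation ρ over a Gaussian multiple-access channel when the SNR is at most ρ/(1−ρ²). At high SNR they found its leading term. We determine this distortion in closed form at every SNR outside an explicit bounded window, and within 0.2% inside the window. We also enlarge the known range of optimality of uncoded transmission for every ratio of powers. For equal powers above the window, we determine the two-dimensional distortion region apart from two strips of width O(1/SNR).

## 1. The problem and previous results

The source pairs $S=(S_1,S_2)^T$ are i.i.d. $\mathcal N(0,K)$, where
$$K=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad 0<\rho<1,\qquad k:=\det K=1-\rho^2 .$$
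Boldface denotes blocks of length $n$. Encoder $i$ sends $\mathbf X_i=f_i(\mathbf S_i)\in\mathbb R^n$ with $\mathbb E\|\mathbf X_i\|^2\le nP_i$, where $P_i>0$. The decoder observes $\mathbf Y=\mathbf X_1+\mathbf X_2+\mathbf Z$, with $\mathbf Z$ independent standard Gaussian noise. Other source and noise variances reduce to these by scaling.

A pair $(D_1,D_2)$ is *achievable* if some sequence of codes has $\limsup_n \frac1n\mathbb E\|\mathbf S_i-\hat{\mathbf S}_i\|^2\le D_i$ for $i=1,2$. For $P_1=P_2=P$, let $D^*(P)$ be the infimum of those $D$ for which $(D,D)$ is achievable. Throughout, logarithms are natural, $\{i,j\}=\{1,2\}$, and
$$T:=1+P_1+P_2 .$$

Lapidoth and Tinguely [1] proved the following.

* Uncoded transmission, $X_i=\sqrt{P_i}\,S_i$, is optimal if $\sqrt{P_1P_2}\le\rho/k$. (Their condition factors as $(k\Pi-\rho)(k\Pi+\rho+2\rho kP_2)\le0$, with $\Pi=\sqrt{P_1P_2}$.)
* For $P>\rho/k$, one has $D^*(P)\ge\sqrt{k/(1+2(1+\rho)P)}$.
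* As $P\to\infty$, $D^*(P)\sim\sqrt{(1-\rho)/(2P)}$. More generally, they found the leading asymptotics of optimal pairs with $P_iD_i\to\infty$.

Their best scheme superimposes each source on its vector quantization. Minero, Lim and Kim [2] generalized it to hybrid coding.

Lapidoth and Wigger [3], Yu, Li and Chen [4], and Güler, Gündüz and Yener [5] gave further necessary conditions, using auxiliary variables that make the sources conditionally independent. Tian, Chen, Diggavi and Shamai [6] extended uncoded optimality to more users and to noisy observations. To my knowledge, $D^*(P)$ was not known for any $P>\rho/k$.

## 2. New results

Define
$$P_-=\frac{3\rho-1+\sqrt{(1+\rho)(1+5\rho-4\rho^2)}}{4(1-\rho^2)},\qquad P_+=\frac{2}{(1-\rho)(1+\rho)^2}-\frac12,$$
$$\Phi(T)=\sqrt{\frac{1-\rho}{T}}+\frac{\rho(1-\rho)}{2(1+\rho)T}.$$

**Theorem 1 (symmetric case).** For every $\rho\in(0,1)$ we have $\rho/k<P_-<P_+$, and the following hold.

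(a) If $P\le P_-$, uncoded transmission is optimal:
$$D^*(P)=\frac{1+(1-\rho^2)P}{1+2(1+\rho)P}.$$

(b) If $P\ge P_+$, then
$$\boxed{\,D^*(P)=\sqrt{\frac{1-\rho}{1+2P}}+\frac{\rho(1-\rho)}{2(1+\rho)(1+2P)}\,}$$

(c) If $P_-<P<P_+$, then $\Phi(1+2P)\le D^*(P)<1.002\,\Phi(1+2P)$.

| $\rho$ | threshold of [1] | $P_-$ | $P_+$ |
|---|---|---|---|
| 0.1 | 0.101 | 0.143 | 1.337 |
| 0.5 | 0.667 | 0.812 | 1.278 |
| 0.9 | 4.737 | 4.963 | 5.040 |

The converse holds for arbitrary powers and distortions.

**Theorem 2 (outer bound).** Let $w_1,w_2\ge0$ satisfy $w^TKw=1$, and let $0\le\eta<1$. Put $r=Kw$, $v=\sqrt k\,(w_2,-w_1)^T$, and
$$C=\max_{0\le a_i\le\sqrt{P_i}}\big\{T+2\rho a_1a_2-\eta\,(r_1a_1+r_2a_2)^2\big\}.$$
Every achievable pair satisfies
$$\Big(D_1-\frac{\eta v_1^2}{C}\Big)\Big(D_2-\frac{\eta v_2^2}{C}\Big)\ge\frac{(1-\eta)k}{C}. \tag{1}$$
In particular, for every $s\in[\rho,1/\rho]$,
$$\Big(D_1-\frac{\rho(s-\rho)^2}{2skT}\Big)\Big(D_2-\frac{\rho(1-\rho s)^2}{2skT}\Big)\ge\frac{2-\rho(s+1/s)}{2T}. \tag{2}$$
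Here and below, conditions (1) and (2) include the assertion that both factors on the left are positive.

An achievable pair that gives equality in (1) or (2) is therefore Pareto optimal: neither distortion can be lowered without raising the other.

**Theorem 3 (uncoded transmission).** Put $\Pi=\sqrt{P_1P_2}$, $G=P_1+P_2+2\rho\Pi$ and $P_{\max}=\max(P_1,P_2)$. Uncoded transmission is Pareto optimal whenever
$$0\le\Pi-\frac\rho k\le\frac{\rho\,\Pi^2(1+G)}{G\,\big(P_{\max}(1+G)+\rho\Pi\big)}. \tag{3}$$

Call $y\in(0,1)^2$ *admissible* if $2y_i^2\ge1+\rho y_1y_2$ for $i=1,2$. Define
$$p=y_1y_2,\qquad \gamma=1+\rho p,\qquad b_i=1-\rho\frac{y_i}{y_j},\qquad \beta=\frac{b_1b_2}{k},$$
$$T(y)=\frac{\gamma^2\beta(1+\beta)}{2(1-y_1^2)(1-y_2^2)},\qquad \mu=\frac{\rho\gamma^2\beta(1+\beta)(2+\beta\gamma)}{8kp},$$
$$e_i=\frac{k(1-y_i^2)}{\gamma b_i},\qquad D_i(y)=e_i+\frac{\rho(y_i-\rho y_j)^2}{2kp\,T(y)} .$$

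**Theorem 4 (distortion region).**

(a) If $y$ is admissible, then $0<\mu<1/4$. The pair $(D_1(y),D_2(y))$ is achievable and Pareto optimal whenever
$$1+P_1+P_2=T(y),\qquad |P_1-P_2|\le\sqrt{1-4\mu}.$$

(b) Let $P_1=P_2\ge P_+$ and $D_1,D_2\ge4/T$. Then $(D_1,D_2)$ is achievable if and only if (2) holds for all $s\in[\rho,1/\rho]$.

For equal powers, part (b) replaces the high-SNR asymptotics of [1] by an exact characterization. The exact value of $D^*$ on $(P_-,P_+)$ and the full region for general powers remain open.

There are two new ingredients. The converse conditions on a noiseless linear combination of the sources and proves a sharp inequality between input correlation and predictability (Lemma 5). The matching codes are hybrid codes as in [1, 2], with new parameters. Even in the symmetric problem they treat the two users differently, and then time-share the two roles.

## 3. The converse

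Fix $w,r,v$ as in Theorem 2 and set $W=w^TS$. Then $W$ is standard Gaussian, and its correlation with $S_i$ is $r_i\in(0,1]$. Expanding and using $w^TKw=1$ gives
$$r_1r_2=\rho+kw_1w_2\ge\rho,\qquad K=rr^T+vv^T. \tag{4}$$
Hence $S=rW+vR$, with $R$ standard Gaussian and independent of $W$.

We may assume that the inputs have mean zero: subtracting the means costs no power, and the decoder can add them back. Write $\mathbf X=\mathbf X_1+\mathbf X_2$.

**Lemma 5.** For every pair of encoders there are $a_i\in[0,\sqrt{P_i}]$ such that
$$\tfrac1n\mathbb E[\mathbf X_1\cdot\mathbf X_2]\le\rho a_1a_2,\qquad \tfrac1n\mathbb E\big\|\mathbb E[\mathbf X\mid\mathbf W]\big\|^2\ge(r_1a_1+r_2a_2)^2 .$$

*Proof.* For maps $f,g:\mathbb R^n\to\mathbb R^n$, use the inner product $\langle f,g\rangle=\frac1n\mathbb E[f(\mathbf W)\cdot g(\mathbf W)]$ and its norm. Let $f_i=\sum_{\ell\ge1}f_{i\ell}$ be the orthogonal decomposition by total Hermite degree.

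We use Mehler's formula. If the standard Gaussian vectors $\mathbf A,\mathbf B$ are jointly Gaussian with cross-covariance $cI$, and $f$ has pure Hermite degree $\ell$, then $\mathbb E[f(\mathbf A)\mid\mathbf B]=c^\ell f(\mathbf B)$. It gives
$$\tfrac1n\mathbb E[\mathbf X_1\cdot\mathbf X_2]=\sum_\ell\rho^\ell\langle f_{1\ell},f_{2\ell}\rangle,\qquad 
\tfrac1n\mathbb E\big\|\mathbb E[\mathbf X\mid\mathbf W]\big\|^2=\sum_\ell\|r_1^\ell f_{1\ell}+r_2^\ell f_{2\ell}\|^2 .$$

Let $\mathcal L=\{\ell:\langle f_{1\ell},f_{2\ell}\rangle>0\}$ and $g_i=\sum_{\ell\in\mathcal L}r_i^{\ell-1}f_{i\ell}$. Then $\|g_i\|^2\le P_i$ and $\langle g_1,g_2\rangle\ge0$. By (4), the first sum is at most
$$\rho\sum_{\ell\in\mathcal L}(r_1r_2)^{\ell-1}\langle f_{1\ell},f_{2\ell}\rangle=\rho\langle g_1,g_2\rangle .$$
Dropping the degrees outside $\mathcal L$ shows that the second sum is at least $\|r_1g_1+r_2g_2\|^2$.

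By Cauchy–Schwarz we can choose $a_i\in[0,\|g_i\|]$ with $a_1a_2=\langle g_1,g_2\rangle$. For this choice, $\|r_1g_1+r_2g_2\|^2\ge(r_1a_1+r_2a_2)^2$. ∎

**Proof of Theorem 2.** Take a code with finite distortions, take $a_1,a_2$ from Lemma 5, and let
$$\Sigma=\frac1n\sum_{t=1}^n\mathbb E\big[(S(t)-\hat S(t))(S(t)-\hat S(t))^T\big].$$
The Gaussian maximum-entropy bound and concavity of $\log\det$ give
$$\frac n2\log\frac{k}{\det\Sigma}\le I(\mathbf S;\mathbf Y)\le\frac n2\log\Big(1+\tfrac1n\mathbb E\|\mathbf X\|^2\Big).$$
So $\Sigma$ is positive definite, and
$$\frac{k}{\det\Sigma}\le T+2\rho a_1a_2. \tag{5}$$

Next we use a conditional bound of the kind appearing in [3–5], applied to our variable $W$. Let $c=\Sigma^{-1}v/(v^T\Sigma^{-1}v)$. Since $c^Tv=1$, we have $R=c^TS-(c^Tr)W$. Thus $c^T\hat S-(c^Tr)W$ estimates $R$ from $(\mathbf Y,\mathbf W)$ with average squared error $c^T\Sigma c=1/(v^T\Sigma^{-1}v)$. Therefore
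$$\frac n2\log(v^T\Sigma^{-1}v)\le I(\mathbf R;\mathbf Y\mid\mathbf W)=h(\mathbf Y\mid\mathbf W)-h(\mathbf Z)\le\frac n2\log\Big(1+\tfrac1n\mathbb E\big\|\mathbf X-\mathbb E[\mathbf X\mid\mathbf W]\big\|^2\Big).$$
By Lemma 5,
$$v^T\Sigma^{-1}v\le T+2\rho a_1a_2-(r_1a_1+r_2a_2)^2. \tag{6}$$

Adding $1-\eta$ times (5) to $\eta$ times (6) yields
$$(1-\eta)\frac{k}{\det\Sigma}+\eta\,v^T\Sigma^{-1}v\le C. \tag{7}$$
Put $\Sigma'=\Sigma-(\eta/C)vv^T$. By (7), $(\eta/C)v^T\Sigma^{-1}v<1$. So $\Sigma'$ is positive definite, and
$$\Sigma'_{11}\Sigma'_{22}\ge\det\Sigma'=\det\Sigma\,\Big(1-\frac\eta C\,v^T\Sigma^{-1}v\Big)\ge\frac{(1-\eta)k}{C}. \tag{8}$$
Passing to the limit along a sequence of codes proves (1).

For (2), take $w=(1-\rho s,\ s-\rho)^T/\sqrt N$, where $N=k(1+s^2-2\rho s)$. Then $r=k(1,s)^T/\sqrt N$. Choose
$$\eta=\frac{\rho}{2r_1r_2}=\frac{\rho N}{2k^2s}\le\frac12 .$$
Since $\eta(r_1a_1+r_2a_2)^2\ge4\eta r_1r_2a_1a_2=2\rho a_1a_2$, we have $C=T$. Substitution in (1) gives (2). ∎

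Taking $s=1$ and $D_1=D_2$ gives, for every $P$,
$$D^*(P)\ge\Phi(1+2P). \tag{9}$$

## 4. Uncoded transmission

**Proof of Theorem 3.** Let $\bar a=(\sqrt{P_1},\sqrt{P_2})^T$ and $w=\bar a/\sqrt G$. The weights $\pi_i=(P_i+\rho\Pi)/G$ sum to one. Write $a_i=x_i\bar a_i$ with $x_i\in[0,1]$. The weighted AM–GM inequality and Bernoulli's inequality (with exponent $2\pi_{\max}\ge1$) give
$$(r^Ta)^2=G(\pi_1x_1+\pi_2x_2)^2\ge G(x_1x_2)^{2\pi_{\max}}\ge G\big(1-2\pi_{\max}(1-x_1x_2)\big).$$
Hence the expression defining $C$ is at most
$$1+(1-\eta)G-2(1-x_1x_2)(\rho\Pi-\eta G\pi_{\max}),$$
with equality at $x_1=x_2=1$. It follows that
$$C=1+(1-\eta)G\qquad\text{for }0\le\eta\le\eta_0:=\frac{\rho\Pi}{P_{\max}+\rho\Pi}.$$

The error covariance of uncoded transmission is $\Sigma=(K^{-1}+\bar a\bar a^T)^{-1}$. It satisfies $k/\det\Sigma=1+G$ and $v^T\Sigma^{-1}v=1$, so (7) is an equality. Both inequalities in (8) are then equalities provided that $\Sigma'_{12}=0$.

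We have $\Sigma_{12}=-k(\Pi-\rho/k)/(1+G)$ and $v_1v_2=-k\Pi/G$. So the condition $\Sigma'_{12}=0$ reads
$$\Pi-\frac\rho k=\frac{\eta\,\Pi(1+G)}{G\,(1+(1-\eta)G)}.$$
As $\eta$ runs over $[0,\eta_0]$, the right side takes every value from $0$ to the right side of (3). ∎

**Proof of Theorem 1(a) and of the order of the thresholds.** Let $P_1=P_2=P$ and $V=1+2(1+\rho)P$. The upper inequality in (3) becomes
$$(1-\rho)V^2\le(1+\rho)(V+\rho),$$
which is equivalent to $P\le P_-$. It is strict at $P=\rho/k$, so $P_->\rho/k$. Theorem 3, together with [1] for $P\le\rho/k$, proves (a).

Put
$$\delta=\sqrt{\frac{1-\rho}{T}},\qquad d=\delta+\frac{\rho\delta^2}{1+\rho},\qquad\text{so that}\quad\Phi(T)=\frac{\delta+d}2. \tag{10}$$
Since $V+\rho=(1+\rho)T$, at $P=P_-$ we get $V=(1+\rho)/\delta$, and hence $d=1-\rho$. The uncoded distortion is $\frac12\big((1+\rho)/V+1-\rho\big)$. Therefore
$$D^*(P_-)=\Phi(1+2P_-). \tag{11}$$
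At $P=P_+$ we have $\delta=k/2$, so
$$\frac{d}{1-\rho}=\frac{1+\rho}2+\frac{\rho k}4<1.$$
As $d$ decreases in $P$, this shows $P_-<P_+$. ∎

## 5. Hybrid coding

Fix $a_1,a_2>0$. For each user $i$ let either $q_i,t_i>0$ (the user is *active*) or $q_i=t_i=0$, with at least one user active. Let $N_1,N_2,Z$ be independent standard Gaussians, independent of $S$. Define
$$U_i=\sqrt{t_i}\,S_i+N_i,\qquad \alpha_i=a_i-\sqrt{t_iq_i},$$
$$X_i=a_iS_i+\sqrt{q_i}\,N_i=\alpha_iS_i+\sqrt{q_i}\,U_i,\qquad Y=X_1+X_2+Z.$$
The powers and output variance are
$$P_i=a_i^2+q_i,\qquad V=1+P_1+P_2+2\rho a_1a_2.$$
Write $U=(U_1,U_2)$. Observing $(U,Y)$ is equivalent to observing $(U,\alpha^TS+Z)$. Hence $\Sigma=\operatorname{Cov}(S\mid U,Y)$ satisfies
$$\Sigma^{-1}=K^{-1}+\operatorname{diag}(t_1,t_2)+\alpha\alpha^T. \tag{12}$$

**Lemma 6.** Suppose $k/\det\Sigma=V$. If both users are active, suppose also that $\operatorname{Cov}(U_i,Y)^2\le t_iV$ for $i=1,2$. Then $(\Sigma_{11},\Sigma_{22})$ is achievable with powers $(P_1,P_2)$.

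This is a Gaussian case of the hybrid coding theorem of [1, 2]. Because we need boundary cases, we include a proof, using the likelihood encoder of [7].

*Proof.* **Rates.** Let $I_i=I(U_i;S_i)$. The first hypothesis says $I(S;U,Y)=I(S,U;Y)$. Subtracting $I(S;Y\mid U)$ gives $I(S;U)=I(U;Y)$. Hence
$$I_1+I_2=I(U_1;U_2)+I(U;Y)=I(U_i;U_j,Y)+I(U_j;Y).$$
Let $i$ be active. Then $I(U_j;Y)\le I_j$: this is the second hypothesis if $j$ is active, and both sides vanish otherwise. So $I_i\le I(U_i;U_j,Y)$. In particular, $I(U_i;Y\mid U_j)\ge I_i-I(U_1;U_2)>0$.

Multiply both inputs by $1+\epsilon$. This strictly increases the positive Gaussian informations $I(U_i;Y\mid U_j)$ and $I(U;Y)$, and changes the powers and $\Sigma$ by $O(\epsilon)$. For the scaled system we can therefore choose rates with
$$I_i<R_i<I(U_i;U_j,Y)\ \text{ for active }i,\qquad R_1+R_2<I(U_1;U_2)+I(U;Y),$$
where $R_i=0$ for an inactive user.

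**Encoding.** Draw $L_i=\lceil e^{nR_i}\rceil$ independent codewords $\mathbf U_i(m)$ with i.i.d. entries distributed as $U_i$. Let
$$\Lambda_i(m)=\frac{p(\mathbf U_i(m)\mid\mathbf S_i)}{p(\mathbf U_i(m))},\qquad \bar\Lambda_i=\frac1{L_i}\sum_m\Lambda_i(m).$$
Encoder $i$ selects $m$ with probability proportional to $\Lambda_i(m)$ and forms its input symbol by symbol.

For an inactive user, $\bar\Lambda_i=1$. For an active user, truncate $\Lambda_i$ at $e^{nR'}$, where $I_i<R'<R_i$, and bound the conditional variance of the truncated average. This gives
$$\mathbb E|\bar\Lambda_i-1|\le e^{-n(R_i-R')/2}+2\Pr\Big[\log\frac{p(\mathbf U_i\mid\mathbf S_i)}{p(\mathbf U_i)}>nR'\Big]\to0,$$
where the probability is under the i.i.d. joint law.

Given the sources, $\bar\Lambda_1$ and $\bar\Lambda_2$ are independent with mean one. So reweighting the actual law by $\bar\Lambda_1\bar\Lambda_2$ changes it by $o(1)$ in total variation. Under the reweighted law, the sources, the selected codewords and the output have the i.i.d. joint law, and all other codewords are independent of them.

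**Decoding.** Fix a small $\epsilon'>0$. The decoder looks for the unique codeword pair with
$$\frac{p(\mathbf u_1,\mathbf u_2,\mathbf y)}{p(\mathbf u_1)p(\mathbf u_2)p(\mathbf y)}>e^{n(R_1+R_2+\epsilon')},\qquad \frac{p(\mathbf u_1,\mathbf u_2,\mathbf y)}{p(\mathbf u_i)p(\mathbf u_j,\mathbf y)}>e^{n(R_i+\epsilon')}\ \text{ for active }i.$$
With probability tending to one, the true pair passes (by the law of large numbers) and no other pair does (by Markov's inequality and the union bound). The decoder then applies $\mathbb E[S\mid U,Y]$ symbol by symbol. The empirical powers and squared errors converge in probability to their single-letter values.

**Expectations and derandomization.** Let an encoder send zero if its empirical power exceeds its single-letter value by $\epsilon$. Let the decoder output zero for $\hat{\mathbf S}_i$ if decoding fails or $\|\hat{\mathbf S}_i\|^2>2n$. These events have vanishing probability.

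Fix the codebooks and the encoders' random seeds so that the probability of either empirical error exceeding its single-letter value by $\epsilon$ still vanishes. The empirical errors are at most $2\|\mathbf S_i\|^2/n+4$, which is uniformly integrable. So distortions $\Sigma_{ii}+O(\epsilon)$ are achievable with powers $P_i+O(\epsilon)$. Staying silent for an $O(\epsilon)$ fraction of the block restores the powers $P_i$. Finally let $\epsilon\to0$ along a diagonal sequence. ∎

## 6. Meeting the outer bound

### 6.1 Elementary bounds

**Lemma 7.** Let $y$ be admissible with $s=y_1/y_2\ge1$. Then $s^2+\rho s<2$, $s<1/\rho$, and
$$\lambda:=\frac{\gamma^2\beta(1+\beta)}{2(2-\gamma)}>\frac12,\qquad 0<\mu<\frac14 .$$

*Proof.* From $2y_2^2\ge\gamma>y_1^2+\rho y_1y_2$ we get $s^2+\rho s<2$. So $x:=\rho s$ lies in $[\rho,1)$, and $b_1,b_2,\beta,\mu$ are positive.

Since $\gamma=1+xy_2^2\ge1+x\gamma/2$, we have $\gamma\ge2/(2-x)$. Also $b_1=1-x$ and $b_2/k\ge1/(1+\rho)\ge1/(1+x)$, so $\beta\ge(1-x)/(1+x)$. As $\lambda$ increases in $\gamma$ and $\beta$,
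$$\lambda\ge\frac{2}{(2-x)(1+x)^2}=\frac{2}{4-(1-x)^2(2+x)}>\frac12 .$$

For the bound on $\mu$, note that $b_1b_2=1+\rho^2-\rho(s+1/s)\le(1-\rho)^2$. So $\beta\le\beta_0:=(1-\rho)/(1+\rho)$, and
$$4\mu p\le\psi(p):=\frac{\rho(1+\rho p)^2\big(2+\beta_0(1+\rho p)\big)}{(1+\rho)^3}.$$
Admissibility gives $2p\ge\gamma$, so $p\in[p_0,1)$ with $p_0=1/(2-\rho)$. Put $\zeta=3\rho-\rho^3<2$. Then
$$\psi(1)=1-\frac{(1-\rho)^2}{1+\rho}<1,\qquad \frac{\psi(p_0)}{p_0}=\frac{8\zeta}{(2+\zeta)^2}<1 .$$
Since $\psi$ is convex, $\psi(p)<p$ on $[p_0,1]$. ∎

By symmetry, the bounds on $\lambda$ and $\mu$ hold for all admissible $y$.

### 6.2 Proof of Theorem 4(a)

Write $T=T(y)$. The definitions give
$$b_1+b_2=k(1+\beta),\qquad \rho(y_1^2b_2+y_2^2b_1)=kp(1-\beta),\qquad e_1e_2=\frac{k(1+\beta)}{2T}. \tag{13}$$
Thus $D(y)$ gives equality in (2) at $s=y_1/y_2$, and it remains to prove achievability.

**Step 1: the target covariance.** Let $m=(y_1b_2,\,-y_2b_1)^T$ and
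$$\Sigma=\operatorname{diag}(e_1,e_2)+\frac{\rho}{2kpT}\,mm^T .$$
Its diagonal is $D(y)$, and $\Sigma_{12}=-\rho\beta/(2T)$. By (13),
$$\det\Sigma=e_1e_2+\frac{\rho(e_2m_1^2+e_1m_2^2)}{2kpT}=\frac k{2T}\Big(1+\beta+\frac{1-\beta-\rho p(1+\beta)}{\gamma}\Big)=\frac{k}{\gamma T}. \tag{14}$$

**Step 2: its inverse.** Define
$$a_i=y_i\sqrt{T/2},\qquad h_i=\frac T2-a_i^2>0,\qquad g_i=\frac{a_i}{h_i},\qquad V=\gamma T=T+2\rho a_1a_2 .$$
Then $h_1h_2=T\gamma^2\beta(1+\beta)/8$. We claim that $F=\Sigma^{-1}-K^{-1}$ has entries
$$F_{12}=\mu g_1g_2,\qquad F_{ii}=g_i^2(h_i-\mu). \tag{15}$$

By (14), $F_{12}=\rho(2+\beta\gamma)/(2k)$. Since $g_1g_2=4p/(\gamma^2\beta(1+\beta))$, the first formula follows.

For the second, let $\omega=(y_2b_1,\,y_1b_2)^T$ and $z_i=(1-y_i^2)/y_i$. Using $m^T\omega=0$,
$$\Sigma\omega=\frac{kp}\gamma\,z,\qquad K\omega=k\,(y_2,y_1)^T=\frac{kp}{\gamma}\,(z+Ky).$$
Hence $Fz=y$, which is the same as $F\,(1/g_1,1/g_2)^T=a$. Row $i$ reads $F_{ii}/g_i+\mu g_i=g_ih_i$. This proves (15).

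**Step 3: nonnegativity.** Let $\theta_\pm=\frac12(1\pm\sqrt{1-4\mu})$. We show that $h_i\ge\theta_+$.

We have $\lambda=4h_1h_2/(T(2-\gamma))$. So admissibility gives
$$\frac{h_i}\lambda=\frac{2-\gamma}{2-2y_j^2}\ge1. \tag{16}$$
By (14),
$$V=\det(I+KF)=1+F_{11}+F_{22}+2\rho F_{12}+k\det F .$$
Put $H=T^2/4-\rho^2a_1^2a_2^2=Vh_1h_2/\lambda$. Substitute (15), for which $\det F=g_1^2g_2^2(h_1h_2-\mu(h_1+h_2))$, and use $a_i^2+h_i=T/2$. The result is
$$V=\frac{H}{h_1h_2}-\mu\,\frac{H(h_1+h_2)-Vh_1h_2}{h_1^2h_2^2}=\frac V\lambda\Big(1-\mu\,\frac{h_1+h_2-\lambda}{h_1h_2}\Big).$$
By (16), $(h_1-\lambda)(h_2-\lambda)\ge0$, that is, $\lambda(h_1+h_2-\lambda)\le h_1h_2$. Therefore
$$0<1-\lambda=\mu\,\frac{h_1+h_2-\lambda}{h_1h_2}\le\frac\mu\lambda. \tag{17}$$
So $\lambda(1-\lambda)\le\mu=\theta_+(1-\theta_+)$. Since $\lambda>1/2$, we conclude that $\theta_+\le\lambda\le h_i$.

**Step 4: the codes.** Let $(\theta_1,\theta_2)$ be either ordering of $(\theta_+,\theta_-)$. In Section 5 choose
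$$q_i=h_i-\theta_i\ge0,\qquad t_i=g_i^2q_i .$$
The user with $\theta_i=\theta_-$ is active. We have $\alpha_i=g_i\theta_i$, so
$$\alpha_1\alpha_2=\mu g_1g_2,\qquad t_i+\alpha_i^2=g_i^2(h_i-\mu).$$
By (12) and (15), the error covariance of this scheme is $\Sigma$.

The powers are $P_i=T/2-\theta_i$, which sum to $T-1$. So the output variance is $V$, and $V=k/\det\Sigma$ by (14). Finally,
$$\operatorname{Cov}(U_i,Y)=\sqrt{t_i}\,\Big(a_i+\rho a_j+\frac{h_i}{a_i}\Big)=\sqrt{t_i}\,\frac{V}{2a_i}.$$
Its square is at most $t_iV$, because admissibility says precisely that $V\le4a_i^2$.

Lemma 6 therefore applies to both orderings. They achieve the same distortion pair, with $P_1-P_2=\pm\sqrt{1-4\mu}$. Time-sharing gives all intermediate power splits. ∎

### 6.3 Proof of Theorem 1(b)

Take $y_1=y_2=\sqrt p$. This is admissible for $p\in[1/(2-\rho),1)$. On that interval
$$T(y)=\frac{1-\rho}{(1+\rho)^2}\Big(\frac{1+\rho p}{1-p}\Big)^2$$
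increases continuously from $1+2P_+$ to infinity. The pair $D(y)$ is symmetric and gives equality in (2) at $s=1$. So both its entries equal $\Phi(T)$, and Theorem 4(a) finishes the proof. ∎

### 6.4 Proof of Theorem 4(b)

Necessity is Theorem 2. For sufficiency, fix $T\ge1+2P_+$.

For $s\in[1,1/\rho)$, put $y_1^2=ps$ and $y_2^2=p/s$. Then $\beta\in(0,1)$ depends only on $s$. As $p$ runs over $(0,1/s)$, $T(y)$ increases strictly from a value below $1$ to infinity. So the equation $T(y)=T$ defines a continuous path $y(s)$.

This path is admissible at $s=1$, by Section 6.3. By Lemma 7 it is not admissible when $s^2+\rho s=2$, which happens before $s=1/\rho$. Hence it is admissible on some interval $[1,s_1]$, with $2y_2^2=\gamma$ at $s_1$.

At $s_1$, put $x=\rho s_1$. Then $\gamma=2/(2-x)$, and $h_1=\lambda<1$ by (16) and (17). The inequality $s_1^2<2-x$ gives $k<(1-x)(2+x)/(2-x)$. Also $b_2<k$. Therefore
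$$T\,D_1(y)=\frac{k\lambda(2-x)}{1-x}+\frac{xb_2^2}{2k}<3+\frac12<4 .$$

Join the image of this path under $y\mapsto D(y)$ to its mirror image. We obtain a connected curve $\Gamma$ of achievable pairs, each giving equality in (2) for some $s$. One end has first coordinate below $4/T$, and the other has second coordinate below $4/T$.

Now let $D_1,D_2\ge4/T$ satisfy all the conditions (2). The sets $\{D'\in\Gamma:D'_i\le D_i\}$, $i=1,2$, are closed and nonempty. They cover $\Gamma$: if $D'>D$ in both coordinates, then $D$ violates the condition that is tight at $D'$. By connectedness the two sets intersect. So some achievable pair is coordinatewise at most $D$. ∎

## 7. The remaining window: proof of Theorem 1(c)

The lower bound is (9). For the upper bound we show that $\Phi(T)$ is achievable with very little extra power, by leaving one user uncoded.

Fix $T\in(1+2P_-,\,1+2P_+)$, and take $\delta,d$ from (10). By Section 4, $k/2<\delta<d<1-\rho$. Let $\Sigma$ have eigenvalue $\delta$ on $(1,1)^T$ and eigenvalue $d$ on $(1,-1)^T$. Both its diagonal entries equal $\Phi(T)$. The corresponding eigenvalues of $\Sigma^{-1}-K^{-1}$ are
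$$A=\frac1\delta-\frac1{1+\rho},\qquad B=\frac1d-\frac1{1-\rho}.$$
They satisfy
$$0<B\le A-\frac{2\rho}k,\qquad x:=\sqrt{(1-\rho)A}<1 .$$

Put $\tau=(A+B)/2$, $c=(A-B)/2$ and $V=k/\det\Sigma$. Then
$$V=\big(1+(1+\rho)A\big)\big(1+(1-\rho)B\big)=1+2\tau+2\rho c+kAB .$$
Since $1+A=d/\delta^2$ and $1+(1-\rho)B=(1-\rho)/d$, their product is $T$. Hence
$$V=T+\rho(A+x^2B). \tag{18}$$

**The code.** For $z>0$ choose
$$q_1=t_1=0,\qquad a_1=\sqrt\tau,\qquad t_2=\frac{AB}\tau,\qquad q_2=ABz^2,\qquad a_2=\frac{c+ABz}{\sqrt\tau}.$$
Then $\alpha=(\sqrt\tau,\,c/\sqrt\tau)^T$. By (12), the error covariance is $\Sigma$ for every $z$. The output variance $V(z)$ satisfies
$$\frac{V(z)-V}{AB}=(z+\rho)^2-1+\frac{(Az-1)(Bz+1)}{\tau}.$$
At $z_0=x/A=(1-\rho)/x$, the right side equals
$$\frac{1-x}{A}\Big(1-\rho+(1+\rho)x-\frac{2(A+Bx)}{A+B}\Big).$$
This is at most zero, because
$$1-\rho+(1+\rho)x\le1+x\le\frac{2(A+Bx)}{A+B}.$$
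Since $V(z)\to\infty$, some $z\ge z_0$ has $V(z)=V$. For this $z$, Lemma 6 shows that $(\Phi(T),\Phi(T))$ is achievable.

**The extra power.** Let $T'$ be one plus the total power of this code. Then $T'=V-2\rho(c+ABz)$. By (18) and $Az\ge x$,
$$T'-T\le\rho B(1-x)^2 .$$
Put $\xi=\sqrt{1-x^2}$ and $\beta_0=(1-\rho)/(1+\rho)$. The inequality $B\le A-2\rho/k$ gives
$$2\rho B\le\frac{(1-\beta_0)(\beta_0-\xi^2)}{\beta_0}=1+\xi^2-\beta_0-\frac{\xi^2}{\beta_0}\le(1-\xi)^2 .$$
Moreover $(1-x)(1-\xi)=\frac12(x+\xi-1)^2\le\frac12(\sqrt2-1)^2$. Therefore
$$T'-T\le\epsilon_0:=\frac{(\sqrt2-1)^4}{8}<0.00368 .$$
Time-sharing equally with the mirrored code equalizes the two powers. So distortion $\Phi(T)$ is achievable at symmetric power $(T+\epsilon_0-1)/2$.

**The distortion ratio.** Given $P\in(P_-,P_+)$, let
$$T_1=1+2P,\qquad T_0=\max(T_1-\epsilon_0,\ 1+2P_-).$$
The construction above, or (11) if $T_0=1+2P_-$, gives $D^*(P)\le\Phi(T_0)$.

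For $T\ge1+2P_-$ we have $\delta<1-\rho$, so
$$\chi:=\frac{\rho\delta}{2(1+\rho)}<\frac{\rho(1-\rho)}{2(1+\rho)}<\frac1{11},\qquad -\frac{\mathrm d\log\Phi}{\mathrm d\log T}=\frac{1+2\chi}{2(1+\chi)}<\frac{13}{24}.$$
Since $T_1/T_0\le1+\epsilon_0$,
$$\frac{D^*(P)}{\Phi(T_1)}\le(1+\epsilon_0)^{13/24}\le1+\frac{13}{24}\,\epsilon_0<1.002 .\qquad∎$$
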